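\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\chp}{H_{\C}^2}
\def\<{\langle}
\def\>{\rangle}
\let\ge=\geqslant
\let\le=\leqslant
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\trace}{trace}
\let\Re=\undefined \DeclareMathOperator{\Re}{Re}
\let\Im=\undefined \DeclareMathOperator{\Im}{Im}

\begin{document}

\title{Lattices among Complex Hyperbolic Triangle Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove finiteness theorems for the lattices in $\PU(2,1)$ generated by
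complex reflections of order two in the sides of a triangle.
Arithmeticity is not assumed.

Only finitely many of Schwartz's groups $G(p_1,p_2,p_3;n)$ are lattices.
If the angular invariant is arbitrary, then only finitely many signatures
$(p_1,p_2,p_3)$ carry a lattice, and only finitely many lattices have all $p_k$
odd. Schwartz's conjecture on discrete embeddings would imply that there are
only finitely many triangle lattices of this kind altogether.

The proof combines trace formulas, a Schwarz lemma for Galois conjugates,
equidistribution of points of small height, and Morse theory on a complex
of polygons.
\end{abstract}

\maketitle

\section{Introduction}

We study the question which complex hyperbolic triangle groups are lattices in
$\PU(2,1)$. It is not known whether $\PU(2,1)$ contains infinitely many
commensurability classes of non-arithmetic lattices, and since Mostow's
work~\cite{M} the main source of examples has been groups generated by three
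complex reflections, see~\cite{DPP}. We consider reflections of order two.

\medskip
Our terminology is as follows. A {\it triangle\/} is a triple $(C_1,C_2,C_3)$ of
complex geodesics in $\chp$, any two of which meet in $\chp\cup\partial\chp$.
Its {\it group\/} is generated by the complex reflections $\iota_k$ of order two
in the $C_k$. We speak of a {\it lattice triangle\/} if this group is a lattice.
A {\it $(p_1,p_2,p_3)$-triangle\/} has angles $\pi/p_k$, where
$p_1\le p_2\le p_3\le\infty$, and we call $(p_1,p_2,p_3)$ its {\it signature}.
For $p_1\ge3$ the triangles of a given signature depend on one real parameter,
the angular invariant $\alpha$ of~\cite{Pr}. Put
$$w_A=\iota_3\iota_2\iota_3\iota_1\quad\text{and}\quad w_B=\iota_1\iota_2\iota_3.$$
Richard Schwartz~\cite{S02} proposed the following criterion.

\begin{conj}
If neither $w_A$ nor $w_B$ is elliptic, then the group of a
$(p_1,p_2,p_3)$-triangle is a discrete and faithful image of the Coxeter group
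of the same signature.
\end{conj}

A faithful image is never a lattice. The search for lattices has therefore
concentrated on the groups $G(p_1,p_2,p_3;n)$, in which $w_A$ is a rotation
by~$2\pi/n$. Martin Deraux~\cite{D} proved that $G(4,4,4;5)$ is a lattice.
James Thompson~\cite{T} added $G(3,3,4;7)$ and $G(3,3,5;5)$ and proposed a
conjectural list of lattices.

\medskip
The finiteness results known to us require a further hypothesis. Matthew
Stover~\cite{St} treated several classes of {\it arithmetic\/} triangle lattices.
John Parker~\cite{Pa} in the equilateral case, and Wei Liao and
Parker~\cite{LP2} in general, determined the discrete groups $G(p_1,p_2,p_3;n)$
with $n\ge p_3$ in which $w_B$ is {\it also\/} elliptic. That hypothesis gives an
equation between roots of unity, but it fails for all but finitely many of
these groups with $p_1\le9$, see~\cite{LP1}.

\medskip
Our main result needs neither hypothesis. Call $p$ {\it special\/} if $p=\infty$ or
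$p=2\ell^j$ with $\ell$ prime and $j\ge1$.

\begin{thm}
\label{main}
There is a finite set $\mathcal S$ of signatures, each with a special entry, such
that the following holds. Up to isometry and with finitely many exceptions,
every lattice triangle is a $(p_1,p_2,p_3)$-triangle whose signature lies
in~$\mathcal S$, and for which $w_A$ is loxodromic and $w_B$ is not elliptic.
\end{thm}

\begin{cor}
\label{maincor}
We count groups up to conjugacy.
\begin{enumerate}[\rm(a)]
\item Only finitely many of the groups $G(p_1,p_2,p_3;n)$ are lattices. More
generally, only finitely many triangle groups with $w_A$ or $w_B$ elliptic are
lattices.
\item Only finitely many signatures carry a lattice for some value of $\alpha$.
\item Only finitely many triangle groups with all $p_k$ odd are lattices.
\item If Schwartz's conjecture holds for the finitely many signatures in
$\mathcal S$, then only finitely many triangle groups are lattices.
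\end{enumerate}
\end{cor}

In particular, the four-parameter family $G(p_1,p_2,p_3;n)$ cannot supply
infinitely many non-arithmetic lattices. In the real hyperbolic plane, by
contrast, all but finitely many triangle groups are non-arithmetic lattices.
We fall short of proving the conclusion of~(d) unconditionally.
Section~\ref{remains} describes the gap.

\medskip
The proof has an arithmetic part and a geometric part. The Galois conjugates of
a lattice are dominated by the lattice itself. Together with equidistribution,
this confines the limit of an infinite sequence of lattice triangles to certain
regions of the parameter space. In these regions we let the group act properly
on a contractible complex of dimension two, which a lattice cannot do.

\medskip
Section~\ref{traces} collects the trace formulas that we need, and
section~\ref{galois} treats Galois conjugates. In section~\ref{reduced} we choose
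good generators. The complex of polygons is built in section~\ref{complex}, and
section~\ref{contr} gives two criteria for its contractibility.
Theorem~\ref{main} is proved in section~\ref{finite}. Section~\ref{remains}
discusses the borderline families and the remaining cases.

\section{Complex Hyperbolic Triangles and Their Traces}
\label{traces}

Our general reference is~\cite{G}. The Hermitian form $\<\cdot,\cdot\>$ on
$\C^{2,1}$ is linear in the first variable. The complex reflection with unit
polar vector $c$ is the map $z\mapsto-z+2\<z,c\>c$, an element of $\SU(2,1)$.
For two such reflections with polar vectors $c$ and $c'$ put
$$X=4|\<c,c'\>|^2.$$
Their product has eigenvalues $1,\lambda,\lambda^{-1}$, where
$\lambda+\lambda^{-1}=X-2$. If $X\le4$, the mirrors meet at an angle $\varphi$
with $X=4\cos^2\varphi$. In a discrete group $\varphi$ is a rational multiple
of~$\pi$. If $X>4$, the product is loxodromic.

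\medskip
{\bf Parameters:}
Let $c_k$ be a unit polar vector of $C_k$. We assume that the $c_k$ form a basis,
since otherwise the group is reducible. For $\{i,j,k\}=\{1,2,3\}$ put
\begin{gather*}
x_k=4|\<c_i,c_j\>|^2\le4,\qquad a_k=\sqrt{x_k},\\
T=8\<c_1,c_3\>\<c_3,c_2\>\<c_2,c_1\>=a_1a_2a_3e^{i\alpha},\qquad y=T+\bar T.
\end{gather*}
The numbers $x_1,x_2,x_3,y$ determine the triangle up to a holomorphic or
anti-holomorphic isometry. The Gram determinant is negative:
$$\Delta:=8\det(\<c_i,c_j\>)=8-2(x_1+x_2+x_3)+y<0.$$
This excludes the signature $(3,3,3)$. If $T$ is real, the group preserves a real
slice. Hence a lattice triangle has $T\notin\R$, and in particular it has no
right angle.

\medskip
{\bf Traces:}
By the results of Anna Pratoussevitch~\cite[sections~8 and~9]{Pr}, the trace of
any word in the $\iota_k$ is a polynomial in $x_1,x_2,x_3,T,\bar T$ with integer
coefficients, depending only on the word. In particular
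\begin{gather*}
\trace(w_B)=T-(x_1+x_2+x_3)+3,\\
\trace(\iota_k\iota_i\iota_k\iota_j)=X_k-1,
\quad\text{where}\quad X_k=x_ix_j+x_k-y.
\end{gather*}
Thus $w_A$ is loxodromic if and only if $X_3>4$. For a $(p_1,p_2,p_3)$-triangle
with $p_1\ge3$ we have $X_1,X_2\ge X_3$. An important role will be played by
$$\nu=x_2+x_3-T\quad\text{and}\quad N=\Re\nu=x_2+x_3-y/2.$$
Note that
\begin{equation}
\label{N3}
N=(x_2+x_3+X_3)/2\quad\text{if}\quad p_1=3.
\end{equation}

\section{Galois Conjugates of Lattices}
\label{galois}

Let $\varrho(\gamma)$ be the spectral radius of a matrix $\gamma$. The
translation length of $\gamma\in\SU(2,1)$ is a fixed multiple of
$\log\varrho(\gamma)$. A lattice $\Lambda$ in $\SU(2,1)$ is Zariski dense, and its
virtual cohomological dimension is $3$ or $4$. We use two deeper facts, due to
Baldi and Ullmo~\cite[theorem~1.3.1 and section~4.2]{BU}, which rest on work of
Simpson and of Esnault and Groechenig:
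\begin{enumerate}[$\bullet$]
\item the numbers $\trace\Ad\gamma$, $\gamma\in\Lambda$, are integers of a number
field;
\item there is a torsion-free normal subgroup $\Lambda_0$ of finite index such
that, for every automorphism $\sigma$ of $\C$, the representation
$\gamma\mapsto\gamma^\sigma$ underlies a polarised complex variation of Hodge
structure on $\Lambda_0\backslash\chp$.
\end{enumerate}

Part~(c) of the next proposition is the analogue of the trace inequality of
Schmutz Schaller and Wolfart~\cite{SW} for Fuchsian groups with a modular
embedding. For cocompact lattices, the exclusion of the Hodge type $(1,1,1)$ in
its proof also follows from the work of Langer and Simpson~\cite{LS}.

\begin{prop}
\label{schwarz}
Let $\Lambda\subset\SU(2,1)$ be a lattice, $\gamma\in\Lambda$, and
$\sigma\in\Aut(\C)$. Then
\begin{enumerate}[\rm(a)]
\item $\trace\gamma$ is an algebraic integer,
\item the traces of $\gamma^\sigma$ and of its inverse are complex conjugate,
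\item $\varrho(\gamma^\sigma)\le\varrho(\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
All powers of $\Ad\gamma$ have integral traces, so the ratios of the eigenvalues
$\lambda_j$ of $\gamma$ are algebraic integers. Now (a) follows from
$\lambda_1^3=(\lambda_1/\lambda_2)(\lambda_1/\lambda_3)$.

The polarisation is a Hermitian form invariant under $\Lambda_0^\sigma$. It is
unique up to a real factor, so $\gamma^\sigma$ multiplies it by a real number.
The cube of this number is~$1$, since $\det\gamma=1$. This gives~(b).

It is enough to prove (c) for $\gamma\in\Lambda_0$. By irreducibility, the Hodge
numbers are $(3)$, $(2,1)$, $(1,2)$, or $(1,1,1)$. In the first case
$\varrho(\gamma^\sigma)=1$. In the next two cases the period map is an equivariant
holomorphic map between two-dimensional balls. By the Schwarz lemma it does not
increase distances, and (c) follows.

It remains to exclude $(1,1,1)$. Here the period domain $\mathcal D$ is open in
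the variety of flags of $\C^3$, and a group $G'\cong\PU(2,1)$ acts properly on it.
The horizontal distribution is a contact structure, so the period map has rank
at most one. It is not constant, since $\Lambda_0^\sigma$ is Zariski dense. By
Remmert's rank theorem, each of its germs maps onto an irreducible germ of a
curve. These curve germs are the points of a connected Riemann surface $\Sigma$,
and the period map factors equivariantly as $\chp\to\Sigma\to\mathcal D$. The
surface $\Sigma$ is hyperbolic, because the horizontal holomorphic curvature of
$\mathcal D$ is negative~\cite{GS}. The subgroup of $G'$ fixing the image of
$\Sigma$ pointwise is compact and is normalised by a Zariski dense subgroup, so
it is trivial. In particular $\Lambda_0$ embeds in $\Aut(\Sigma)$.

Suppose that its image is not discrete. As $\Lambda_0$ is not virtually solvable,
$\Sigma$ is then the disc and $\Lambda_0$ is dense in
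$\Aut(\Sigma)=\mathrm{PSL}(2,\R)$. Since $G'$ acts properly and the pointwise
stabiliser is trivial, $\gamma\mapsto\gamma^\sigma$ extends to a continuous
homomorphism $\mathrm{PSL}(2,\R)\to G'$. This contradicts Zariski density.
So $\Lambda_0$ acts freely and properly on $\Sigma$. The map
$\Lambda_0\backslash\chp\to\Lambda_0\backslash\Sigma$ then embeds $\Lambda_0$ in
the fundamental group of a surface, which contradicts the value of its
cohomological dimension.
\end{proof}

Applying the proposition to $w_B$ and to products of two reflections, we obtain

\begin{cor}
\label{bounds}
For a lattice triangle the numbers $x_k$, $T$, and $y$ are algebraic integers.
For every $\sigma$ the conjugates $x_k^\sigma$ and $y^\sigma$ are real, and
$$0\le x_k^\sigma\le4,\qquad |T^\sigma|^2=(x_1x_2x_3)^\sigma,\qquad
y^\sigma=2\Re(T^\sigma).$$
The number $X$ attached to any two complex reflections in the group satisfies
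$$X^\sigma\le\max(4,X).$$
\end{cor}

To find useful conjugates we use Bilu's theorem~\cite{B}. It says that if the
heights of a sequence of algebraic points of a torus $(\C^*)^m$ tend to zero, and
every proper algebraic subgroup contains only finitely many terms, then the
Galois orbits over a fixed number field equidistribute in the compact torus.
A {\it torsion coset\/} in $(S^1)^m$ is the translate of a closed connected
subgroup by a point of finite order.

\begin{lem}
\label{bilu}
Let $\xi_i\in(S^1)^m$ be algebraic points whose heights tend to zero, for example
points of finite order. After passing to a subsequence, all $\xi_i$ lie in a
torsion coset $S$ with the following property: every point of $S$, and every
Galois conjugate of a point of finite order of $S$, is a limit of Galois
conjugates of the~$\xi_i$.
\end{lem}

\begin{proof}
Choose $S=\eta S_0$ of least dimension containing infinitely many terms, and
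discard the other terms. For each $\sigma$ apply Bilu's theorem over $\Q(\eta)$ to
the points $(\eta^{-1}\xi_i)^\sigma$ of the complexification of $S_0$. It shows
that every point of $\eta^\sigma S_0$ is a limit of conjugates.
\end{proof}

\section{Reduced Triangles}
\label{reduced}

The changes of generators in this section are a variant of those
in~\cite{KPT} and~\cite{LP1}.

\medskip
Consider a lattice triangle and let $\{i,j,k\}=\{1,2,3\}$. The group
$\<\iota_i,\iota_j\>$ is dihedral of order $2p\le\infty$. Number its mirrors
consecutively by $m\in\Z/p$ or $m\in\Z$, and let $X_k(m)$ be the number $X$
attached to $C_k$ and the $m$-th mirror. For finite $p$ it has the form
$b+b'\cos(2\pi m/p+\varphi)$. For $p=\infty$ it is a quadratic polynomial in $m$
with leading coefficient $-\Delta/2>0$. In both cases every sublevel set of
$X_k(\cdot)$ is an interval. If $C_i$ and $C_j$ are consecutive, we give them the
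numbers $0$ and~$1$. Then
$$\{X_k(0),X_k(1)\}=\{x_i,x_j\},\qquad\{X_k(-1),X_k(2)\}=\{X_i,X_j\}.$$

A {\it move\/} replaces $C_i,C_j$ by two mirrors with $X_k(m)\le4$ whose
reflections also generate $\<\iota_i,\iota_j\>$. Moves are reversible and do not
change the group. Triangles are {\it equivalent\/} if they are related by moves,
relabellings, and isometries. A $(p_1,p_2,p_3)$-triangle is {\it reduced\/} if every
$X_1(m)$ with $m\ne0,1$ is either at least $4$ or equal to $4\cos^2(\pi/n)$ with
$n\ge p_3$. In particular, a reduced triangle has $X_3\ge x_3$.

\begin{lem}
\label{red}
Every equivalence class of lattice triangles is finite up to isometry and
contains a reduced triangle. If this triangle has $X_3>4$, then it is the only
one in its class, up to isometry and relabelling.
\end{lem}

\begin{proof}
By corollary~\ref{bounds}, the parameters of the triangles in a class are
integers of a fixed number field with bounded conjugates. Hence the class is
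finite.

Consider the triangles in the class for which $|\Delta|$ is least. If $x_k<4$ and
the vertex $C_i\cap C_j$ is represented by $o$ with $\<o,o\>=-1$, then
\begin{equation}
\label{Delta}
\Delta=-2(4-x_k)\,|\<c_k,o\>|^2.
\end{equation}
If $C_i$ and $C_j$ were not consecutive, we could replace them by two consecutive
mirrors from the interval $\{X_k(m)\le4\}$. This would increase $x_k$ and decrease
$|\Delta|$. So all angles of these triangles have the form $\pi/p$.

Among them choose one with $x_1+x_2+x_3$ least, and label it so that
$x_1\le x_2\le x_3$. A move to another consecutive pair in the interval
$\{X_1(m)\le4\}$ preserves $\Delta$ and $x_1$. Hence every $X_1(m)<4$ has the form
$4\cos^2(\pi/n)$. The two smallest values of $X_1(\cdot)$ are taken at consecutive
mirrors, so they are $x_2$ and~$x_3$. Thus the triangle is reduced.

If $X_3>4$, then all $X_k>4$. Each interval $\{X_k(m)\le4\}$ is then $\{0,1\}$, and
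no move is possible.
\end{proof}

\section{The Complex of Polygons}
\label{complex}

In this section and the next, all triangles are reduced, have
$3\le p_1<\infty$, and generate discrete groups. The construction is modelled on
Dirichlet domains centred at a vertex, as used for example in~\cite{PWX}, but we
do not determine a fundamental domain.

\medskip
Put $R_k=-\iota_k$, $\Gamma=\<R_1,R_2,R_3\>\subset\U(2,1)$, and $D=\<R_2,R_3\>$.
The dihedral group $D$ fixes a vector $o$ with $\<o,o\>=-1$. Scale $c=c_1$ so
that $\<c,o\>=-s<0$. For $g\in D$ put
$$c_g=gc,\qquad u_g=c_g-s\,o\in o^\perp,\qquad o_g=gR_1o=o+2s\,c_g.$$
The form is positive definite on $o^\perp$, and $|u_g|^2=1+s^2$.

\medskip
{\bf Distances:}
For distinct $g,h\in D$ let
$$\mu(g,h)=2-2\<c_g,c_h\>=|u_g|^2+|u_h|^2-2\<u_g,u_h\>,$$
so that $\Re\mu(g,h)=|u_g-u_h|^2$. If $g^{-1}h$ is the reflection in the $m$-th
mirror, then $\mu(g,h)=X_1(m)$ is real. Otherwise we call $\{g,h\}$ a
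{\it rotation pair}. Expanding $\<R_3c,R_2c\>$ gives
\begin{equation}
\label{rot1}
\mu(g,h)\in\{\nu,\bar\nu\}\quad\text{if}\quad g^{-1}h=(R_2R_3)^{\pm1}.
\end{equation}
The sum of a rotation and its inverse is a scalar on $o^\perp$. Therefore
\begin{equation}
\label{rot2}
\Re\mu(g,h)=N\,\frac{\sin^2(j\pi/p_1)}{\sin^2(\pi/p_1)}\ge x_1N
\quad\text{if}\quad g^{-1}h=(R_2R_3)^j,\ \ 2\le j\le p_1-2.
\end{equation}

{\bf Polygons:}
Let $t\in D$ be a reflection with $\mu(1,t)=4\cos^2(\pi/n)<4$. Here $n\ge p_2$.
The group $\<R_1,t\>$ is dihedral of order $2n$. Since $t$ fixes $o$, the orbit
of $o$ is the vertex set of a regular $n$-gon in a real affine plane of
$\C^{2,1}$. The neighbours of $o$ in this polygon are $R_1o$ and $tR_1o$.

Let $Y$ be the $2$-complex with vertex set $\Gamma/D$, edge set $\Gamma/\<R_1\>$,
and one orbit $\Gamma/\<R_1,t\>$ of polygons for each such $t$. It is connected,
and $\Gamma$ acts on it properly and cocompactly. Hence
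\begin{center}
{\it if $Y$ is contractible, then the triangle is not a lattice triangle.}
\end{center}
The link of the base vertex is the graph with vertex set $D$ and edges
$\{g,gt\}$. It is bipartite. Two non-adjacent vertices $g,h$ of the link either
form a rotation pair or satisfy $|u_g-u_h|\ge2$.

There is an equivariant map $Y\to\C^{2,1}$, affine on each cell, with values in
$\{\<v,v\>\le-1\}$. We do not know that it is injective, but we use the same letter
for a point and its image. As $\Gamma$ is discrete, the function
$$F(v)=|\<v,z\>|$$
is positive and proper on $Y$ for every negative vector $z$.

\medskip
{\bf Local coordinates:}
To study $F$ near any vertex we move that vertex to $o$, which replaces $z$ by a
translate. So the local statements below concern the vertex $o$ and an arbitrary
$z$. Scale $z$ so that $z=o+Z/s$, where $Z\in o^\perp$ and $|Z|\le s$. Equality
corresponds to null vectors. Put $\zeta(v)=-\<v,z\>$. Then $F=|\zeta|$,
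$\zeta(o)=1$, and $\zeta(o_g)=A(u_g)$, where
\begin{equation}
\label{A}
A(u)=|u|^2+s^2-2\<u,Z\>,\qquad \Re A(u)=|u-Z|^2+s^2-|Z|^2.
\end{equation}

\section{Two Criteria for Contractibility}
\label{contr}

Both criteria are proved by studying descending links, in the manner of Bestvina
and Brady~\cite{BB}. In the first we use the function $F$ on all of $Y$, in the
second only its values at the vertices.

\begin{prop}
\label{linear}
{\rm(a)} If $N\ge4$, then $Y$ is contractible.

{\rm(b)} Consider a sequence of triangles for which $(x_1,x_2,x_3,X_3)$ tends to
$(1,2,2,4)$ or to $(2,2,4,4)$. Then $Y$ is contractible for all but finitely many
terms.
\end{prop}

\begin{proof}
Choose $z$ generic, so that $\zeta$ is injective on every cell. Then $F^2$ is
strictly convex on every cell. The homotopy type of the sublevel sets of $F$
changes only at the points $v$ where $F$ attains its minimum on some cell, and it
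changes by coning off the descending link, that is, the germ of $\{F<F(v)\}$
at~$v$. As $\zeta$ has no zero, $v$ is not in the interior of a polygon. Up to the
action of $\Gamma$ there are two cases.

If $v=o$, the descending link is homotopy equivalent to the subgraph of the link
spanned by those $g$ with $\Re\zeta(c_g)<0$. If $v$ is in the interior of the edge
$[o,R_1o]$, then $\Re(\zeta(c)/\zeta(v))=0$. In this case the descending link has
one contractible component for each polygon $\{1,t\}$ with
$\Re(\zeta(c_t)/\zeta(v))<0$.

Call $v$ {\it bad\/} if its descending link is neither empty nor contractible. In
both cases a bad point yields non-adjacent $g,h\in D$ such that the vector
$m=c_g+c_h$ satisfies
\begin{equation}
\label{bad}
\Re\bigl(\zeta(m)/\zeta(v)\bigr)<0,
\end{equation}
and such that $\<m,\cdot\>$ is real on the segment $[o,v]$. We have
$$\<m,o\>=-2s\quad\text{and}\quad\<m,m\>=4-|u_g-u_h|^2.$$
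Suppose that $\<m,m\>\le0$. Then $\<m,\cdot\>$ does not vanish on the segment, so
$\<m,v\><0$. In ball coordinates centred at $v$, the ratio $\zeta(m)/\zeta(v)$ is
therefore a positive multiple of $1-\<m',z'\>$ with $|m'|,|z'|\le1$. Its real part
is non-negative, and it vanishes only if $m$ is null and $z$ is a multiple of~$m$.

\medskip
(a) By \eqref{rot1} and \eqref{rot2} we always have $\<m,m\>\le0$, so there are no
bad points. Hence every component of every sublevel set is contractible. As $Y$
is connected, it is contractible.

\medskip
(b) In both limits $N=4$, $T\notin\R$, and $\Delta<0$. So we may assume that the
vectors $c_g$ converge. By compactness and the discussion of~\eqref{bad}, far out
in the sequence a bad point can occur only when $z$ is close to one of the
limiting null lines $\C(c_g+c_h)$ with $g^{-1}h=(R_2R_3)^{\pm1}$.

Let us examine the limit at such a line. Here $Z=(u_g+u_h)/2$ and $|Z|=s$. From
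\eqref{A} we obtain $\{A(u_g),A(u_h)\}=\{1\pm\frac i2\Im T\}$, and for
$f\ne g,h$
$$\Re A(u_f)=\tfrac12\bigl(|u_f-u_g|^2+|u_f-u_h|^2\bigr)-1\ge1.$$
Equality requires $\{f^{-1}g,f^{-1}h\}=\{R_2,R_3\}$. It holds for at most one $f$,
and then $A(u_f)=1$. The vertices $g$ and $h$ are not adjacent. Hence, for adjacent
$f,f'\in D$ and $\lambda,\lambda'\ge0$, we have
$$\bigl|1+\lambda(A(u_f)-1)+\lambda'(A(u_{f'})-1)\bigr|>1$$
unless the last two summands both vanish. So on the sectors spanned by the cells
at $o$, the set $\{F\le1\}$ is either $o$ alone or the ray along one edge
$[o,o_f]$. In the second case $\zeta(c_f)=0$. The reflection exchanging $o$ and
$o_f$ then fixes $z$, and the picture at $o_f$ is the same.

By continuity, the following holds far out in the sequence. If $v$ is bad, then
the component of $\{F\le F(o)\}$ containing $o$ and $v$ lies in a small
contractible neighbourhood of a vertex or an edge of $Y$. The same is then true of
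the component of $\{F\le F(v)\}$ containing $v$. By induction on the critical
values, every component of every sublevel set is null-homotopic in $Y$. Hence $Y$
is contractible.
\end{proof}

\begin{prop}
\label{large}
Consider a sequence of triangles whose parameters converge, with $x_2,x_3\to4$.
Suppose that in the limit $X_3>2x_1-2$ or $x_1=3$. Then $Y$ is contractible for all
but finitely many terms.
\end{prop}

\begin{proof}
{\it Step 1.} There is $\kappa>0$ such that, far out in the sequence,
\begin{equation}
\label{gap}
\max\bigl(|A(u_g)|,|A(u_h)|\bigr)\ge1+\kappa
\end{equation}
for all $z$ and all rotation pairs $\{g,h\}$.

Write $\mu=\mu(g,h)=|\mu|e^{-2i\psi}$ with $|\psi|\le\pi/4$. Using $s^2\ge|Z|^2$ and
completing the square in $Z$, we get
\begin{align*}
\Re\bigl(e^{i\psi}A(u_g)+e^{-i\psi}A(u_h)\bigr)
&\ge\bigl(|u_g|^2+|u_h|^2\bigr)\cos\psi
 -\frac{|e^{i\psi}u_g+e^{-i\psi}u_h|^2}{2\cos\psi}\\
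&=\frac{|\mu|}{2\cos\psi}.
\end{align*}
So it suffices to bound $|\mu|/\cos\psi$ below by a constant greater than $4$. In
the limit we have $X_3\ge4$ and
$$|\nu|^2=32+8X_3-16x_1,\qquad N=6-2x_1+X_3/2.$$
If $X_3>2x_1-2$, then $|\nu|>4$ and $x_1N>x_1(5-x_1)\ge4$. In the remaining case
$x_1=3$, $X_3=4$ we have $\nu=4e^{\pm i\pi/3}$ and $x_1N=6$. The claim now follows
from \eqref{rot1} and \eqref{rot2}.

\medskip
{\it Step 2.} Call a vertex {\it lower\/} if $|\zeta|<1$ there. Call the polygon
$\{g,h\}$ at $o$ {\it exceptional\/} if it has a lower vertex, although $o_g$ and
$o_h$ are not lower. We claim that, far out in the sequence, an exceptional
polygon has
\begin{equation}
\label{exc}
|A(u_g)|<1+\kappa\quad\text{and}\quad|A(u_h)|<1+\kappa.
\end{equation}

Let the polygon have $n$ sides, and put $[j]=\sin(j\pi/n)/\sin(\pi/n)$. Its $j$-th
vertex, counted from $o$ through $o_g$, is
$$v_j=o+\frac{[j][j+1]}{[2]}(o_g-o)+\frac{[j][j-1]}{[2]}(o_h-o).$$
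Let $e=(u_h-u_g)/[2]$, a unit vector, and let
$$u=u_g+\frac{[j-1]}{[j]}\,e=u_h-\frac{[j+1]}{[j]}\,e,\qquad
b=A(u),\qquad\omega=\<e,Z-u\>.$$
Since $\<u_g,u_h\>$ is real, we have
\begin{equation}
\label{line}
A(u+\tau e)=b-2\tau\omega+\tau^2\quad\text{for}\quad\tau\in\R.
\end{equation}
With $[j-1][j+1]=[j]^2-1$ this gives $\zeta(v_j)=[j]^2b$. If $v_j$ is lower,
then \eqref{A} shows that
$$|\omega|^2\le|b|<[j]^{-2}.$$

Now take a sequence of exceptional polygons, along which $n\to\infty$. By symmetry
we may assume $2\le j\le n/2$, and we may assume that $j$ is constant or tends to
infinity. If $j\to\infty$, then $b,\omega\to0$ and $[j\pm1]/[j]\to1$. So $A(u_g)$ and
$A(u_h)$ tend to $1$ by \eqref{line}. If $j$ is constant, then at any limit point
$$1\le|A(u_g)|=\Bigl|b+2\,\frac{j-1}{j}\,\omega+\frac{(j-1)^2}{j^2}\Bigr|
\le\Bigl(\frac1j+\frac{j-1}{j}\Bigr)^2=1.$$
This forces $b=j^{-2}$ and $\omega=j^{-1}$, and again $A(u_g)=A(u_h)=1$. This
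proves~\eqref{exc}.

\medskip
{\it Step 3.} Replace each polygon of $Y$ by the full simplex on its vertices,
attached along the same boundary cycle. This does not change the homotopy type.
Choose $z$ so that $F$ takes distinct values on the vertices of each cell, and
extend these values affinely. The descending link at $o$ has one simplex for each
polygon with lower vertices. These simplices are glued along the lower vertices of
the form~$o_g$.

By \eqref{gap} and \eqref{A}, the elements $g$ with $o_g$ lower are pairwise
adjacent. So there are at most two of them. If no polygon is exceptional, each
simplex contains one of them, and if there are two, exactly one simplex contains
both. The descending link is then empty or contractible.

Suppose that the polygon $\{g,h\}$ is exceptional. Every other $f\in D$ forms a
rotation pair with $g$ or $h$, so $|A(u_f)|\ge1+\kappa$ by \eqref{gap} and
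\eqref{exc}. Thus no $o_f$ is lower and no other polygon is exceptional. The
descending link is a single simplex.

All descending links are empty or contractible, and $Y$ is connected. Hence $Y$ is
contractible.
\end{proof}

\section{Applications: Finiteness of Lattices}
\label{finite}

Consider an infinite sequence of pairwise non-isometric reduced lattice triangles.
After passing to a subsequence, each $p_k$ is either constant (possibly $\infty$)
or tends to infinity through finite values, and all parameters converge. We mark
their limits by a hat.

A {\it conjugate limit\/} is a limit point of a sequence of Galois conjugates of the
parameters. We mark it by a prime, and put $a_k'=\sqrt{x_k'}$. By
corollary~\ref{bounds},
\begin{equation}
\label{dom}
|y'|\le2a_1'a_2'a_3'\quad\text{and}\quad
(a_i'a_j'-a_k')^2\le X_k'\le\max(4,\hat X_k).
\end{equation}
We produce conjugate limits by applying lemma~\ref{bilu} to points whose
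coordinates include $\xi_k=e^{i\pi/p_k}$. Note that $x_k=(\xi_k+\xi_k^{-1})^2$.

\begin{prop}
\label{signatures}
Reduced lattice triangles have only finitely many signatures.
\end{prop}

\begin{proof}
Suppose that some $p_k$ is not constant. Then $p_1$ is finite, $\hat x_3=4$, and
$\hat X_3\ge4$.

\medskip
{\it Case 1: $p_2$ is finite and constant.} Then $p_3\to\infty$, and there is a
conjugate limit with $(x_1',x_2',x_3')=(x_1,x_2,0)$. By \eqref{dom} we have
$x_1x_2\le\hat X_3=x_1x_2+4-\hat y$. So $\hat y\le4$ and $\hat N\ge x_2+2$. This
exceeds $4$ if $p_2\ge5$. If $p_1=3$, then $\hat N>4$ by~\eqref{N3}. If
$p_1=p_2=4$, then $\hat N=2+\hat X_3/2$, which exceeds $4$ unless $\hat X_3=4$. Each
possibility contradicts proposition~\ref{linear}.

\medskip
In all other cases $\hat x_2=4$. By proposition~\ref{large} we must have
\begin{equation}
\label{rest}
\hat x_1>3\quad\text{and}\quad\hat X_3\le2\hat x_1-2.
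\end{equation}

{\it Case 2: $\hat x_2=4$ and $p_1$ is constant.} Then $p_1\ge7$, and
$$\hat X_1=\hat X_3+12-3x_1\le10-x_1<7.$$
There is an integer $j$ coprime to $p_1$ with $3p_1/10\le j\le p_1/2$. Indeed, take
$(p_1-1)/2$, $p_1/2-1$, or $p_1/2-2$ according as $p_1$ is odd, divisible by $4$, or
neither. The coset $S$ given by lemma~\ref{bilu} contains the point $(\xi_1,1,1)$ of
finite order. Hence there is a conjugate limit with $x_2'=x_3'=4$ and
$a_1'\le2\cos(3\pi/10)<1.2$. Then $X_1'>2.8^2>7$, contrary to~\eqref{dom}.

\medskip
From now on $p_1\to\infty$. By \eqref{rest} we have $\hat X_k=20-\hat y\le6$ for
all~$k$.

\medskip
{\it Case 3: $p_1\to\infty$ and $p_3=\infty$.} Put $\delta=-\Delta=2x_1+2x_2-y$. Then
$\hat\delta\le2$. The polynomial $X_3(m)$ has leading coefficient $\delta/2$, and
$X_3(m)^\sigma\le\max(4,X_3(m))$ for all $m\in\Z$. Letting $m\to\infty$ gives
$\delta^\sigma\le\delta$. Also $\delta^\sigma\ge0$ by corollary~\ref{bounds}.

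So eventually all conjugates of the algebraic integer $\delta$ lie in $(0,5/2)$. By
Kronecker's theorem the largest of them has the form $4\cos^2(\pi/n)$. Therefore
$\delta\in\{1,2\}$. In a conjugate limit with $x_1'=0$ we have $y'=0$, and hence
$x_2'\in\{1/2,1\}$. The same holds with the two indices exchanged.

The coset $S$ for the points $(\xi_1,\xi_2)$ contains $(1,1)$. So it contains a
circle $\{(e^{im_1t},e^{im_2t})\}$ with $m_1,m_2$ coprime and $m_1\ne0$. If
$|m_1|=|m_2|=1$, we obtain a conjugate limit with $x_1'=x_2'=0$. If $m_2=0$, we
obtain one with $x_1'=0$ and $x_2'=4$. Otherwise we may assume $|m_1|\ge2$,
exchanging the indices if necessary. At the zeros of $\cos m_1t$ the angle $m_2t$
takes $|m_1|$ equally spaced values modulo $\pi$. One of them gives $x_1'=0$ and
$x_2'\ge2$. Each outcome is a contradiction.

\medskip
{\it Case 4: all $p_k$ tend to infinity through finite values.} By
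corollary~\ref{bounds}, all conjugates of $e^{i\alpha}=T/(a_1a_2a_3)$ have modulus one.
For $p\ge3$ the norm of $1+e^{2\pi i/p}$ is $\ell$ if $p=2\ell^j$, and it is $1$
otherwise. Since $T$ is an algebraic integer and $a_k=\xi_k^{-1}(1+\xi_k^2)$, the
logarithmic height of $e^{i\alpha}$ is at most $\sum_k(\log p_k)/\phi(p_k)$, where
$\phi$ is Euler's function. This tends to zero. So lemma~\ref{bilu} applies to the
points $(\xi_1,\xi_2,\xi_3,e^{i\alpha})$. The resulting coset $S$ contains their limit
$(1,1,1,\varepsilon)$.

Suppose that $\varepsilon\ne1$. Either $S$ contains $\{(1,1,1)\}\times S^1$, or
$\varepsilon$ is a root of unity and so has a conjugate of real part at most $1/2$.
In both cases there is a conjugate limit with all $x_k'=4$ and $y'\le8$. Then
$X_3'\ge12$, contrary to~\eqref{dom}.

Suppose that $\varepsilon=1$. By the trace formula, the spectral radius of a given
word extends to a continuous function on $(S^1)^4$. At $(1,1,1,1)$ all entries of
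the Gram matrix are $1$. The three reflections are then simultaneously triangular
with diagonal entries $\pm1$, so every word has spectral radius $1$ there. By
proposition~\ref{schwarz}(c), every word has spectral radius $1$ on all of~$S$. But
$S$ contains the terms of our sequence, and a lattice has loxodromic elements. This
is a contradiction.
\end{proof}

\begin{prop}
\label{fixed}
Fix a signature. Only finitely many reduced lattice triangles of this signature
have $X_3\le4$, and only finitely many have $w_B$ elliptic. If no $p_k$ is special,
there are only finitely many altogether.
\end{prop}

\begin{proof}
Suppose that an infinite sequence has $X_3=4\cos^2(\pi/n)$ with $n\to\infty$. Then
$p_3$ is finite. There is a conjugate limit with $x_k'=x_k$ for all $k$ and $X_3'=0$.
By \eqref{dom} we have $x_1x_2=x_3<4$. Hence $p_1=3$ and $p_2=p_3\ge4$, and
$\hat N=x_2+2$ by~\eqref{N3}. This contradicts proposition~\ref{linear}(a) if
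$p_2\ge5$, and proposition~\ref{linear}(b) if $p_2=4$.

\medskip
Suppose that $w_B$ is elliptic along an infinite sequence. Its eigenvalues
$\lambda_1,\lambda_2,\lambda_3$ are roots of unity with product $1$, and
$$T=\lambda_1+\lambda_2+\lambda_3+b,\quad\text{where}\quad b=x_1+x_2+x_3-3>0.$$
Apply lemma~\ref{bilu} to the points with coordinates $\xi_k$ and $\lambda_k$. On
$S$ the right hand side is a non-constant trigonometric polynomial, and it has
constant modulus by corollary~\ref{bounds}. Hence it is a single monomial. For the
term $b$ to cancel, one of the $\lambda_k$ must be constant on $S$. The other two are
then multiples of two mutually inverse non-trivial characters. So two monomials
remain, which is a contradiction.

\medskip
Finally, if no $p_k$ is special, then the $a_k$ are units. So $e^{i\alpha}$ is an
algebraic integer all of whose conjugates have modulus one, that is, a root of
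unity. An infinite sequence then has a conjugate limit with $x_k'=x_k$ and
$y'=-2a_1a_2a_3$. Here $X_3'=(a_1a_2+a_3)^2>4$ is the largest possible value of $X_3$.
So \eqref{dom} forces $\hat y=y'$, and
$$\hat N=x_2+x_3+a_1a_2a_3\ge3+\sqrt2>4.$$
This contradicts proposition~\ref{linear}(a).
\end{proof}

\begin{proof}[Proof of theorem~\ref{main} and corollary~\ref{maincor}]
Let $\mathcal S$ be the set of those signatures of reduced lattice triangles which
have a special entry. It is finite by proposition~\ref{signatures}. By
propositions~\ref{signatures} and~\ref{fixed}, there is a finite set $E$ outside
which every reduced lattice triangle has signature in $\mathcal S$, has $X_3>4$, and
has $w_B$ non-elliptic.

By lemma~\ref{red}, every lattice triangle is equivalent to a reduced one. Only
finitely many are equivalent to a member of $E$. All the others are themselves
reduced after relabelling, and they lie outside $E$. This proves the theorem.

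Parts (a), (b), and (c) of the corollary follow at once. For (d), note that a
Coxeter triangle group has virtual cohomological dimension at most two. So it is not
isomorphic to a lattice in $\PU(2,1)$.
\end{proof}

\section{Borderline Families and Remaining Cases}
\label{remains}

We close by locating, in terms of the parameters $x_k$ and $y$, the places where the
argument is tight and the place where it stops.

\begin{enumerate}[(1)]
\item The groups $G(3,4,4;n)$: $(x_1,x_2,x_3)=(1,2,2)$, $y=4\sin^2(\pi/n)$.

\medskip\noindent
All their conjugate limits satisfy \eqref{dom}, and $N$ tends to $4$ from below.
They are the reason for part~(b) of proposition~\ref{linear}.

\medskip
\item The groups $G(6,q,q;q)$: $x_1=3$, $x_2=x_3$, $y=3x_2$.

\medskip\noindent
These also satisfy \eqref{dom}. Here $N\to2$ and $|\nu|\to4$. They are the reason for
the case $x_1=3$ of proposition~\ref{large}.

\medskip
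\item A fixed signature with a special entry, and $X_3>4$.

\medskip\noindent
This is the case that we leave open. For the signature $(4,4,4)$, for instance,
proposition~\ref{linear} covers $y\le0$, while $w_A$ is loxodromic for $y<2$. The
inequalities \eqref{dom} confine the conjugates of $y$ to $[y,4\sqrt2]$. For
$0<y<4\sqrt2-4$ this interval is longer than $4$, so it contains infinitely many
complete sets of conjugate algebraic integers. Schwartz's conjecture predicts that
there are no lattices in this range. It is known, among other cases, for ideal
triangles~\cite{S01}, for the signatures $(3,3,n)$~\cite{PWX}, and for the
signatures $(n,\infty,\infty)$~\cite{GP}.
\end{enumerate}

\medskip
Our compactness arguments give no explicit bound for the number of lattices. They do
not cover ultra-parallel mirrors or generators of order greater than two.

\end{document}
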